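\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\KK}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title[Reduction of multiple elliptic polylogarithms]
{Reduction of multiple elliptic polylogarithms and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on an elliptic curve with complex multiplication the multiple elliptic polylogarithms of depth $d$ and degree $n$ reduce to a single function. On every other elliptic curve the least number of functions needed grows like $n^d$.
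\end{abstract}

\maketitle

\section{Introduction}

We fix an elliptic curve $E$ and ask how many multiple elliptic polylogarithms are needed to express all the others, if isogenies and shifts by torsion points may be applied to the arguments. For the multiplicative group one function $\mathrm{Li}_{m,1,\dots,1}$ in each weight and depth is enough. This was conjectured in \cite{CGRR} and proved by Charlton, Radchenko and Rudenko \cite{CRR}. We prove that the elliptic analog of their theorem holds if and only if $E$ has complex multiplication. In depth $d$ and degree $n$ the number of functions is of order $n^{2d-1}$. With complex multiplication one of them suffices. Without it, the least sufficient number is of order $n^d$.

Multiple elliptic polylogarithms were constructed in \cite{LR, BL}. We use the meromorphic kernels of \cite{BL, BDDT}. Their symbol calculus is developed in \cite{BDDPT}, and functional equations related to the elliptic dilogarithm are studied in \cite{BK}. We have not seen the elliptic reduction problem treated, or stated as a conjecture, in the literature. From \cite{CRR} we take the plan of passing to a top-depth symbol and of combining a spanning property of Steinberg polylogarithms with powers of linear forms. Here the symbol is defined by monodromy, and the results are identities between holomorphic functions. Their coefficients are complex numbers, about which we make no arithmetic claim.

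The main theorems are stated in Section \ref{sec main}. Sections \ref{sec forms}, \ref{sec frames} and \ref{sec symbols} prepare the proofs, which are given in Section \ref{sec proofs}. Up to that point the arguments are independent variables. Section \ref{sec arbitrary} removes this restriction.

\section{Multiple elliptic polylogarithms}
\label{sec main}

\subsection{Functions}
Let $E=\C/\La$, where $\La=\Z+\tau\Z$ and $\operatorname{Im}\tau>0$. Put $\La_\Q=\Q+\tau\Q$ and $\eta(a+b\tau)=b$ for $a,b\in\Q$. Let $K$ be the field of all $\alpha\in\C$ with $\alpha\La_\Q\subset\La_\Q$. If $E$ has complex multiplication, then $K=\Q(\tau)=\La_\Q$. Otherwise $K=\Q$. A {\em polynomial} on a lattice or on a $\Q$-vector space means a complex polynomial in its $\Q$-linear coordinates. The polynomials on $\La$ are generated by $\la$ and $\eta(\la)$.

Let $\theta$ be the odd Jacobi theta function. Expand the Kronecker function:
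\[
\frac{\theta'(0)\,\theta(t+\alpha)}{\theta(t)\,\theta(\alpha)}=\sum_{j\geq0}g^{(j)}(t)\,\alpha^{j-1},\qquad g^{(0)}=1 .
\]
This function is $1$-periodic in $t$, is multiplied by $e^{-2\pi\ii\alpha}$ under $t\mapsto t+\tau$, and has residue $1$ at $t=0$. Let $\KK$ be the span of the functions $t^ag^{(j)}(t)$ with $a,j\geq0$. Each $k\in\KK$ has at most simple poles, all in $\La$. Its residues form a polynomial $\res k$ on $\La$, namely
\begin{equation}
\label{eq res}
\res\big(t^ag^{(j)}\big)(\la)=\la^a\,\frac{(-2\pi\ii\,\eta(\la))^{j-1}}{(j-1)!},\qquad j\geq1 .
\end{equation}

For $k=k_1\otimes\dots\otimes k_d\in\KK^{\otimes d}$, the {\em multiple elliptic polylogarithm} of depth $d$ is the iterated integral
\[
I_k(x_0;x_1,\dots,x_d;x_{d+1})=\int_{x_0\leq t_1\leq\dots\leq t_d\leq x_{d+1}}\ \prod_{i=1}^d k_i(t_i-x_i)\,dt_i
\]
along a path from $x_0$ to $x_{d+1}$ that avoids the sets $x_i+\La$. The functions $\tilde\Gamma$ of \cite{BDDT} are the case $x_0=0$, $k_i=g^{(n_i)}$. We also use the function of $d$ variables
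\[
L_k(v_1,\dots,v_d)=I_k(0;-v_1,\dots,-v_d;\tau).
\]
Put $\res k\,(\la_1,\dots,\la_d)=\prod_i\res k_i(\la_i)$. We extend $I_k$, $L_k$ and $\res k$ linearly to all $k\in\KK^{\otimes d}$. The {\em index} of $L_k$ is the polynomial
\[
P_k(\la_1,\dots,\la_d)=\res k\,(\la_1+\tau,\dots,\la_d+\tau)-\res k\,(\la_1,\dots,\la_d),
\]
and the {\em degree} of $L_k$ is the degree of $P_k$. Every polynomial on $\La^d$ is an index. The function
\[
\LL_{d,n}(v_1,\dots,v_d)=\int_{0\leq t_1\leq\dots\leq t_d\leq\tau}g^{(n+2)}(t_1+v_1)\,dt_1\prod_{i=2}^dg^{(1)}(t_i+v_i)\,dt_i
\]
has degree $n$. The leading term of its index is a nonzero multiple of $\eta(\la_1)^n$.

\subsection{Reduction}
Let $z_1,\dots,z_N$ be coordinates on $\C^N$ and let $V=Kz_1\oplus\dots\oplus Kz_N$. An {\em affine form} is a function $v=\ell+c$ with {\em linear part} $\ell\in V$ and $c\in\La_\Q$. We work with germs at a point $z^\circ$ at which no nonconstant affine form vanishes. The paths of integration are chosen arbitrarily.

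A {\em monomial of depth $d$} is a product
\begin{equation}
\label{eq monomial}
p(z)\,L_{k^1}(v^1)\cdots L_{k^r}(v^r),\qquad p\in\C[z_1,\dots,z_N],\quad r\geq0,
\end{equation}
where the nonempty tuples $v^1,\dots,v^r$ contain $d$ affine forms in total, and the linear parts of these $d$ forms are linearly independent.

\begin{thm}
\label{thm reduction}
Consider $I_k(x_0;x_1,\dots,x_d;x_{d+1})$ as a function of $N=d+2$ independent variables.
\begin{enumerate}
\item[(i)] If $E$ has complex multiplication, then $I_k$ is a sum of monomials of depth at most $d$ in which every factor $L$ is one of the functions $\LL_{e,n}$.
\item[(ii)] For any $E$, the function $I_k$ is a sum of monomials of depth at most $d$ in which every factor $L$ has kernel $t^ag^{(n_1)}\otimes g^{(n_2)}\otimes\dots\otimes g^{(n_e)}$ for some $e,a,n_1,\dots,n_e$.
\end{enumerate}
\end{thm}

To count functions, take $N=d$ and fix $n\geq0$. Call a monomial \eqref{eq monomial} {\em negligible} if its depth is less than $d$, or if $p$ is constant and $r\geq2$, or if it is a constant multiple of one function $L$ of degree less than $n$. Let $\nu_d(n)$ be the least number of functions $L_{k^1},\dots,L_{k^\nu}$ of depth $d$ and degree at most $n$ with the following property: every $L_k(z_1,\dots,z_d)$ of degree at most $n$ is a linear combination of monomials $L_{k^s}(v)$ and negligible monomials.

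\begin{thm}
\label{thm count}
Let $d\geq1$ and $n\geq0$. If $E$ has complex multiplication, then $\nu_d(n)=1$. Otherwise
\[
\frac{(n+1)^d}{d^{\,d}\,d!\,(d+1)^{d-1}}\ \leq\ \nu_d(n)\ \leq\ \binom{n+d}{d}.
\]
\end{thm}

Both theorems are proved in Section \ref{sec proofs}. The two bounds coincide for $d=1$. For $d\geq2$ we obtain the order of growth but not the exact value.

\section{Differential forms}
\label{sec forms}

\subsection{Kernels}
A function is {\em unipotent} under a group if its translates span a finite-dimensional representation that has a filtration with trivial quotients. For a lattice, the translate then depends polynomially on the lattice vector. The elements of $\KK$ are unipotent under $\La$.

\begin{lem}
\label{lem kernels}
${}$
\begin{enumerate}
\item[(i)] An entire function on $\C^N$ that is unipotent under a lattice of rank $2N$ lies in $\C[z]$.
\item[(ii)] A meromorphic function on $\C$ that is unipotent under $\La$ and has at most simple poles, all in $\La$, lies in $\KK$.
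\item[(iii)] For $k,k'\in\KK$ there are finitely many $a_r,b_r,a'_r,b'_r\in\KK$ such that
\begin{gather*}
k(t-x)k'(t-y)=\sum_ra_r(t-y)\,b_r(y-x)+\sum_ra'_r(t-x)\,b'_r(x-y),\\
\sum_r\res a_r(\la)\res b_r(\mu)=\res k(\la+\mu)\res k'(\la),\\
\sum_r\res a'_r(\la)\res b'_r(\mu)=\res k(\la)\res k'(\la+\mu).
\end{gather*}
\end{enumerate}
\end{lem}

Part (iii) is a form of the Fay identity, see \cite{BL}. We prove it by comparing residues, as is done for twisted forms in \cite{LV}.

\begin{proof}
(i) By induction on the length of the filtration, the differences of the function along a basis of the lattice lie in $\C[z]$. Its derivatives of high order are therefore periodic, hence constant.

(ii) The residues form a polynomial on $\La$. By \eqref{eq res}, some element of $\KK$ has the same residues. Apply (i) to the difference.

(iii) Write $k(\la+u)=\sum p_r(\la)b_r(u)$ and $k'(\la+u)=\sum p'_r(\la)b'_r(u)$, with polynomials $p_r,p_r'$ on $\La$ and $b_r,b_r'\in\KK$. Choose $a_r,a_r'\in\KK$ with $\res a_r=p_r\res k'$ and $\res a'_r=p'_r\res k$. Then the last two formulas hold.

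Let $h(s,u)$ be the difference of the two sides of the first formula, where $s=t-y$ and $u=y-x$. It is unipotent under $\La^2$, and it is entire in $s$ for $u\notin\La$. By (i), $h=\sum_js^jh_j(u)$. The sum is finite, since a fixed power of a difference operator in $s$ kills $h$. By interpolation, each $h_j$ is a linear combination of functions $h(s_m,u)$ with $s_m\notin\La$. Hence $h_j\in\KK$ by (ii). Add the terms $s^jh_j(u)$ to the first sum. This does not affect the residue formulas, because $\res s^j=0$.
\end{proof}

\subsection{The differential of a polylogarithm}
We write $\hat x_i$ for the list $(x_0;x_1,\dots,x_d;x_{d+1})$ with $x_i$ deleted. An explicit version of the next lemma for the kernels $g^{(j)}$ is in \cite{BDDPT}.

\begin{lem}
\label{lem differential}
For $k\in\KK^{\otimes d}$ there are $k^\pm_{i,r}\in\KK^{\otimes(d-1)}$ and $b^\pm_{i,r}\in\KK$ such that
\[
dI_k=\sum_{i=1}^d\sum_{\pm}\sum_r\ \pm\, I_{k^\pm_{i,r}}(\hat x_i)\ b^\pm_{i,r}(x_{i\pm1}-x_i)\,d(x_{i\pm1}-x_i).
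\]
Moreover, with $\la_0=\la_{d+1}=0$ and $\la_i=\la_{i\pm1}+\mu$,
\begin{equation}
\label{eq merge}
\sum_r\res k^\pm_{i,r}(\la_1,\dots,\widehat{\la_i},\dots,\la_d)\,\res b^\pm_{i,r}(\mu)=\res k\,(\la_1,\dots,\la_d).
\end{equation}
\end{lem}

\begin{proof}
Put $t_0=x_0$ and $t_{d+1}=x_{d+1}$. Let $B_i$ be the integral of $\prod_j k_j(t_j-x_j)$ over the face $t_i=t_{i+1}$. On the integrand we have $\partial/\partial x_i=-\partial/\partial t_i$ for $1\leq i\leq d$. Therefore
\[
dI_k=\sum_{i=0}^dB_i\,d(x_{i+1}-x_i).
\]
The terms with $i=0$ and $i=d$ already have the required form. For $0<i<d$, the integral $B_i$ contains the kernel $k_i(t-x_i)k_{i+1}(t-x_{i+1})$. Apply Lemma \ref{lem kernels}(iii) to it.
\end{proof}

\subsection{Iterated integrals}
\label{sec iterated}
A {\em hyperplane} is the zero set of a nonconstant affine form $v=\ell+c$. The line $K\ell\subset V$ is the {\em direction} of the hyperplane, and also of the forms $k(v)\,dv$ with $k\in\KK$. Let $\Omega$ be the span of all these forms.

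Put $\UU_0=\C$. Let $\UU_r$ be the space of germs $f$ with $df\in\UU_{r-1}\cdot\Omega$. The elements of $\UU=\bigcup_r\UU_r$ are called {\em iterated integrals}. By the Leibniz rule, $\UU$ is an algebra containing $\C[z]$.

The definition of finitely many iterated integrals involves finitely many forms $k(v)\,dv$. Choose $\Gamma=(m\La)^N$ so that the linear parts of these $v$ map $\Gamma$ to $\La$. The $\Gamma$-translates of the forms span a finite-dimensional unipotent representation $\Omega_0$. Let $M\subset\C^N$ be the complement of all hyperplanes $v=\la$, $\la\in\La$, for these $v$. Thus $M/\Gamma$ is the complement of an elliptic arrangement. Let $\tilde M$ be the universal cover of $M$, and let $\Pi$ be the group of all lifts to $\tilde M$ of translations by $\Gamma$.

Put $\HH_0=\C$, and let $\HH_r$ be the space of holomorphic functions $f$ on $\tilde M$ with $df\in\HH_{r-1}\cdot\Omega_0$. The given germs continue to elements of some $\HH_r$.

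Take a small ball around a point that lies on exactly one of the removed hyperplanes, say $H$, and take a component of the preimage of this ball in $\tilde M$. The positive generator of its stabilizer in $\pi_1(M)$ is a {\em meridian} of $H$. The meridians of $H$ form a conjugacy class, and all meridians together generate $\pi_1(M)$.

\begin{lem}
\label{lem unipotent}
The space $\HH_r$ is a finite-dimensional unipotent representation of $\Pi$. If $f\in\HH_r$ is fixed by a meridian, then $f$ extends holomorphically to the corresponding ball. If $f$ is fixed by all meridians, then $f\in\C[z]$.
\end{lem}

\begin{proof}
The differential embeds $\HH_r/\C$ in a quotient of $\HH_{r-1}\otimes\Omega_0$. This gives the first statement by induction. The forms have simple poles, so induction also gives $f=O\big(\big|\log|v|\big|^r\big)$ in sectors near a hyperplane $v=0$. A single-valued function of such growth extends across the hyperplane. If $f$ is fixed by all meridians, then it extends outside codimension two, so it is entire. Lemma \ref{lem kernels}(i) applies.
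\end{proof}

\section{Combinatorial space}
\label{sec frames}

\subsection{Frames}
Let $U$ be a $K$-vector space of dimension $d$. A {\em frame} of $U$ is a word $[A_1|\dots|A_d]$ of lines with $U=A_1\oplus\dots\oplus A_d$. We often write a vector in place of the line it spans. Let $Z(U)$ be the space of finite complex combinations of frames whose coefficients $c$ satisfy
\begin{equation}
\label{eq flow}
\sum_{A}c(\dots,A,B,\dots)=\sum_{A}c(\dots,B,A,\dots).
\end{equation}
In this condition we fix two adjacent positions, the lines in all other positions, a plane complementary to their sum, and a line $B$ in that plane. The line $A\neq B$ runs over the plane.

If $U=U'\oplus U''$, the shuffle product $\sh$ maps $Z(U')\otimes Z(U'')$ to $Z(U)$. Indeed, if two adjacent letters come from the same factor, we use \eqref{eq flow} for that factor. If they come from different factors, both orders occur with the same coefficient. Linear combinations of such products with $U',U''\neq0$ are called {\em decomposable}. Let $\bar Z(U)$ be the quotient of $Z(U)$ by the decomposable elements.

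For a basis $\ell=(\ell_1,\dots,\ell_d)$ of $U$, put $\ell_{d+1}=0$ and define recursively
\begin{equation}
\label{eq j}
j(\ell)=\sum_{i=1}^d\,[\,j(\hat\ell_i)\,|\,\ell_i-\ell_{i+1}]-\sum_{i=2}^d\,[\,j(\hat\ell_i)\,|\,\ell_i-\ell_{i-1}].
\end{equation}
Here $\hat\ell_i$ is the list with $\ell_i$ deleted, and $j$ of the empty list is the empty word. Multiplying all $\ell_i$ by one nonzero scalar does not change $j(\ell)$.

The space $Z(U)$ is the tensor square of the Steinberg module \cite{MNP, MPW}, and the $j(\ell)$ are versions of the Steinberg polylogarithms of \cite{CRR}. We do not use these identifications, and we prove directly the three facts that we need.

\begin{lem}
\label{lem j}
We have $j(\ell)\in Z(U)$.
\end{lem}

\begin{proof}
By induction it suffices to check \eqref{eq flow} in the last two positions. Apply \eqref{eq j} twice and group the terms by the pair of deleted vectors. If these two vectors are not neighbors, the two orders of deletion give sums $[A|B]+[B|A]$. Suppose they are neighbors $b,c$ in a segment $a,b,c,e$ of the list $\ell_1,\dots,\ell_{d+1}$. Write $bc$ for the line spanned by $b-c$, and so on. The last two letters give
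\[
\big([ce|bc]+[be|ce]-[be|bc]\big)+\big([ac|ab]+[ab|bc]-[ac|bc]\big)-\big([ce|ab]+[ab|ce]\big).
\]
The terms containing $a$ are absent if $b=\ell_1$. Each of the three groups satisfies \eqref{eq flow}.
\end{proof}

\subsection{A spanning set with a prescribed vector}
Fix a nonzero $u\in U$. A letter $A_i$ of a frame is {\em active} if the component of $u$ in $A_i$ is nonzero.

\begin{lem}
\label{lem active}
If $\ell_1=u$, then the only frame in $j(\ell)$ with all letters active is $[\ell_d\,|\,\ell_{d-1}-\ell_d\,|\dots|\,\ell_1-\ell_2]$. Its coefficient is $1$.
\end{lem}

\begin{proof}
In a term of \eqref{eq j} with $i\geq2$, the vector $u$ lies in the sum of the first $d-1$ lines. In the term with $i=1$ we have $u=\ell_2+(\ell_1-\ell_2)$, and we apply induction to $j(\ell_2,\dots,\ell_d)$ and the vector $\ell_2$.
\end{proof}

\begin{lem}
\label{lem span}
For every nonzero $u\in U$, the elements $j(\ell)$ with $\ell_1=u$ span $\bar Z(U)$.
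\end{lem}

\begin{proof}
Let $0\neq\zeta\in Z(U)$, and let $m\geq1$ be the largest number of active letters in a frame of $\zeta$. Consider a frame with $m$ active letters in which an active letter $A$ is adjacent to an inactive letter $B$. The component of $u$ in the plane $A\oplus B$ spans $A$. If $A$ is replaced by a third line of this plane, the frame has $m+1$ active letters, so its coefficient is zero for both orders of the two letters. Hence \eqref{eq flow} reduces to $c(\dots,A,B,\dots)=c(\dots,B,A,\dots)$.

It follows that the part of $\zeta$ with $m$ active letters is a sum of products $[A_1|\dots|A_m]\sh y$. Here $U'=A_1\oplus\dots\oplus A_m$ contains $u$, all $A_i$ are active, and
\[
y=\sum c(A_1,\dots,A_m,A_{m+1},\dots,A_d)\,[A_{m+1}|\dots|A_d],
\]
the sum being over the frames of one complement $U''$ of $U'$. Condition \eqref{eq flow} for $\zeta$ shows that $y\in Z(U'')$.

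Write $u=w_1+\dots+w_m$ with $w_i\in A_{m+1-i}$, and put $\ell_i=w_i+\dots+w_m$. By Lemma \ref{lem active}, the element $j(\ell_1,\dots,\ell_m)\sh y$ of $Z(U)$ equals $[A_1|\dots|A_m]\sh y$ plus frames with fewer than $m$ active letters. Subtracting these elements from $\zeta$ lowers $m$, and repeating the step brings us to zero. The subtracted elements are decomposable if $m<d$. If $m=d$, they are multiples of elements $j(\ell)$ with $\ell_1=u$.
\end{proof}

\section{Symbols}
\label{sec symbols}

\subsection{Transversal monodromy}
For a meridian $\gamma$ put $\delta_\gamma f=(f\circ\gamma-f)/2\pi\ii$. An iterated integral $f$ has {\em depth at most $d$} if all products of $d+1$ such operators kill it. Equivalently, $f$ is killed by $\mathfrak a^{d+1}$, where $\mathfrak a$ is the augmentation ideal of $\C[\pi_1(M)]$. Its {\em symbol} is then the function of $d$ hyperplanes
\[
\sigma_df\,(H_1,\dots,H_d)=\delta_{\gamma_d}\cdots\delta_{\gamma_1}f,
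\]
where $\gamma_i$ is a meridian of $H_i$. Conjugate meridians agree modulo $\mathfrak a^2$, so the choice of $\gamma_i$ does not matter. The values lie in $\C[z]$ by Lemma \ref{lem unipotent}. We set the value to be zero if some $H_i$ is not in the arrangement. Then the symbol does not change when the arrangement is enlarged. For $d\geq1$ we have $\sigma_df=0$ if and only if $f$ has depth at most $d-1$.

For a subspace $U\subset V$, let $\TT(U)$ be the space of iterated integrals $f$ with the following property: whenever $\delta_{\gamma_m}\cdots\delta_{\gamma_1}f\neq0$, the directions of the meridians $\gamma_1,\dots,\gamma_m$ are linearly independent and lie in $U$. Such an $f$ has depth at most $\dim U$. Let $\TT_d$ be the subspace of $\TT(V)$ of functions of depth at most $d$. Thus $\TT_0=\C[z]$.

\begin{lem}
\label{lem transversal}
${}$
\begin{enumerate}
\item[(i)] Let $f\in\TT(U')$ and $g\in\TT(U'')$, where $U',U''$ have dimensions $d',d''$ and $U'\cap U''=0$. Then $fg\in\TT(U'\oplus U'')$ and $\sigma_{d'+d''}(fg)=\sigma_{d'}f\sh\sigma_{d''}g$.
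\item[(ii)] Let $df=\sum f_i\omega_i$, where $\omega_i=k_i(v_i)\,dv_i$ has direction $A_i$, $f_i\in\TT(U_i)$, $A_i\not\subset U_i$ and $A_i+U_i\subset U$. Then $f\in\TT(U)$.
\item[(iii)] If in {\rm(ii)} all $f_i$ have depth at most $d-1$ and their symbols $\sigma_{d-1}f_i$ take values in $\C$, then $f$ has depth at most $d$ and
\[
\sigma_df\,(H_1,\dots,H_d)=\sum_i\sigma_{d-1}f_i\,(H_1,\dots,H_{d-1})\,\Res_{H_d}\omega_i .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $S\subset\{1,\dots,m\}$ let $\delta_S$ be the ordered product of the $\delta_{\gamma_i}$ with $i\in S$. Then
\[
\delta_{\gamma_m}\cdots\delta_{\gamma_1}(fg)=\sum_{S\cup T=\{1,\dots,m\}}(2\pi\ii)^{|S\cap T|}\,\delta_Sf\cdot\delta_Tg .
\]
In a nonzero term, the directions from $S$ are independent in $U'$ and those from $T$ are independent in $U''$. In particular $S\cap T=\emptyset$. Both claims follow.

(ii) Suppose that $\gamma_1,\dots,\gamma_m$ is a shortest sequence violating the property for $f$. Put $D=\delta_{\gamma_{m-1}}\cdots\delta_{\gamma_1}$. The first $m-1$ directions are independent and span a subspace $W\subset U$. So the direction $A$ of $\gamma_m$ satisfies $A\subset W$ or $A\not\subset U$.

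Since $f_i\in\TT(U_i)$, the function $Df_i$ is fixed by $\gamma_m$ and extends to the ball of $\gamma_m$. If $Df_i\neq0$, then $W\subset U_i$, and in both cases $A\neq A_i$. Therefore the closed form $d(Df)=\sum Df_i\cdot\omega_i$ is holomorphic on that ball. Hence $Df$ is fixed by $\gamma_m$, a contradiction.

(iii) Take $m=d$ and define $D$ as above. The form $d(Df)$ is a combination of the $\omega_i$ with the constant coefficients $Df_i$. Integrate it along $\gamma_d$.
\end{proof}

\subsection{The space of symbols}
For a subspace $U\subset V$ of dimension $d$ put $X(U)=\operatorname{Hom}_K(U,\La_\Q)$. This is a $\Q$-vector space of dimension $2d$. A sequence of $d$ hyperplanes whose directions span $U$ is the same as a frame of $U$ together with a point $\xi\in X(U)$. The point records the values of the forms from $U$ on the intersection.

Let $\Pol(U)=\bigoplus_n\Pol_n(U)$ be the polynomials on $X(U)$. Let $S(U)$ be the span of the indicator functions of cosets of lattices of full rank in $X(U)$. Finitely many such cosets are disjoint unions of cosets of one lattice, and a polynomial vanishing on a coset is zero. So
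\[
R(U)=\Pol(U)\otimes S(U)
\]
is a space of functions on $X(U)$, filtered by degree. Every lattice in $X(U')\oplus X(U'')$ contains a product lattice, so $R(U'\oplus U'')=R(U')\otimes R(U'')$.

\begin{lem}
\label{lem image}
If $f\in\TT_d$, then $\sigma_df$ lies in $\bigoplus_{\dim U=d}Z(U)\otimes R(U)\otimes\C[z]$.
\end{lem}

\begin{proof}
Let $f\in\HH_r$. The arrangement has finitely many directions, so finitely many frames occur. For each frame the symbol is supported on finitely many cosets of the image of $\Gamma$ in $X(U)$. Its values lie in the finite-dimensional space $\HH_r\cap\C[z]$.

If $g\in\Pi$ lifts the translation by $a\in\Gamma$, then
\[
\sigma_d(f\circ g)(H_1,\dots,H_d)(z)=\sigma_df\,(H_1+a,\dots,H_d+a)(z+a).
\]
This defines an action of $\Gamma$ on $\sigma_d(\HH_r\cap\TT_d)$, which is unipotent by Lemma \ref{lem unipotent}. So the right side is polynomial in $a$, and it remains so after $z$ is replaced by $z-a$. Hence the symbol is polynomial in $\xi$ on each coset.

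It remains to prove \eqref{eq flow} for fixed $\xi$. Let $F$ be a codimension two intersection of hyperplanes of the arrangement. Near a general point of $F$, a product of meridians, one for each $H\supset F$, is central in the local fundamental group. Therefore $\sum_{H\supset F}\delta_H$ commutes modulo $\mathfrak a^3$ with $\delta_{H'}$ for every $H'\supset F$, cf.\ \cite{K}. Here $\delta_H$ is the operator of a meridian of $H$. Inserting this relation in two adjacent positions gives \eqref{eq flow}.
\end{proof}

\subsection{Symbols of polylogarithms}
Let $v_i=\ell_i+c_i$ be affine forms whose linear parts form a basis $\ell$ of $U$. For a polynomial $P$ on $\La^d$ define
\[
J_P(v)=j(\ell)\otimes\big(\xi\mapsto P(\xi(\ell_1)+c_1,\dots,\xi(\ell_d)+c_d)\big)\ \in\ Z(U)\otimes R(U),
\]
where $P$ is taken to be zero outside $\La^d$.

A list of affine forms $(x_0;x_1,\dots,x_d;x_{d+1})$ is {\em admissible} if the linear parts of $x_1-x_0,\dots,x_d-x_0$ are linearly independent modulo the linear part of $x_{d+1}-x_0$. Independent variables are admissible. So are the lists $(0;-v;\tau)$ and $(0;-v;0)$ for $v$ as above.

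\begin{lem}
\label{lem symbol I}
Let $x$ be an admissible list, and let $W$ be the span of the linear parts of all $x_i-x_j$. Then $I_k(x)\in\TT(W)\cap\TT_d$. If $k=k_1\otimes\dots\otimes k_d$ and $Q_i=\res k_i$, then
\begin{multline*}
\sigma_dI_k(x)=\sum_{m=0}^d(-1)^mJ_{Q_m\otimes\dots\otimes Q_1}(x_0-x_m,\dots,x_0-x_1)\\
\sh\ J_{Q_{m+1}\otimes\dots\otimes Q_d}(x_{d+1}-x_{m+1},\dots,x_{d+1}-x_d).
\end{multline*}
\end{lem}

\begin{proof}
We use induction on $d$. The list $\hat x_i$ is admissible, and the direction of $x_{i\pm1}-x_i$ is not in the span attached to $\hat x_i$. So Lemma \ref{lem transversal} applies to the formula of Lemma \ref{lem differential}. This proves the first statement and expresses $\sigma_dI_k$ through symbols of depth $d-1$.

In the $m$-th term of the claimed formula, say that $x_0,\dots,x_m$ are attached to the end $x_0$, and that $x_{m+1},\dots,x_{d+1}$ are attached to the end $x_{d+1}$. The polynomial $Q_i$ is evaluated at $\la_i$, the value of the end of $x_i$ minus $x_i$. Now sort both sides by the last hyperplane.

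On the left, a point $x_i$ is deleted with sign $\pm$, and the last hyperplane is $x_{i\pm1}-x_i=\mu$. The other points are attached to the ends as in the induction hypothesis. Attach $x_i$ to the same end as $x_{i\pm1}$. Then $\la_i=\la_{i\pm1}+\mu$, and by \eqref{eq merge} the polynomial factor is $\prod_jQ_j(\la_j)$.

On the right, apply \eqref{eq j} to the factor that supplies the last letter. In the $m$-th term, $x_i$ is deleted with the letter $x_{i+1}-x_i$ and sign $+$ if $i\neq m$. It is deleted with the letter $x_{i-1}-x_i$ and sign $-$ if $i\neq m+1$. These conditions say that $x_i$ and $x_{i\pm1}$ are attached to the same end. So the two sides have the same terms.
\end{proof}

\begin{lem}
\label{lem symbol L}
We have $L_k(v)\in\TT(U)$ and $\sigma_dL_k(v)\in Z(U)\otimes R(U)$. In $\bar Z(U)\otimes R(U)$ this symbol equals $J_{P_k}(v)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem symbol I} to $(0;-v;\tau)$, and to $(0;-v;0)$ with the constant path. The second integral is zero. Subtract the two formulas. The terms with $m=d$ cancel, and those with $0<m<d$ are decomposable. The terms with $m=0$ give $J_{P_k}(v)$.
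\end{proof}

By Lemmas \ref{lem transversal}(i) and \ref{lem symbol L}, every monomial of depth $d$ lies in $\TT_d$.

\section{Reduction for independent arguments}
\label{sec proofs}

\subsection{Sufficient sets}
Let $\dim U=d$. For a polynomial $P$ on $\La_\Q^d$ and a basis $\ell$ of $U$, let $P\circ\ell\in\Pol(U)$ be the polynomial $\xi\mapsto P(\xi(\ell_1),\dots,\xi(\ell_d))$. A set of homogeneous polynomials $P$ of degree $n$ is {\em sufficient} if the elements $j(\ell)\otimes(P\circ\ell)$ span $\bar Z(U)\otimes\Pol_n(U)$.

\begin{lem}
\label{lem sufficient}
${}$
\begin{enumerate}
\item[(i)] If $E$ has complex multiplication, the single polynomial $\eta(\la_1)^n$ is sufficient.
\item[(ii)] For any $E$, the $\binom{n+d}{d}$ polynomials $\la_1^a\,\eta(\la_1)^{b_1}\cdots\eta(\la_d)^{b_d}$ of degree $n$ are sufficient.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem span}, the span contains $\bar Z(U)\otimes\eta(\xi(u))^n$ for every nonzero $u\in U$. The map $u\mapsto\eta(\xi(u))$ from $U$ to the $\Q$-dual of $X(U)$ is $\Q$-linear and injective. Since $[K:\Q]=2$, both spaces have dimension $2d$ over $\Q$. Thus we obtain the $n$-th powers of all rational linear forms on $X(U)$, and these span $\Pol_n(U)$.

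(ii) By (i) we may assume that $K=\Q$. Then the span $Y_b$ of the monomials of degree $b$ in $\eta(\xi(\ell_1)),\dots,\eta(\xi(\ell_d))$ does not depend on $\ell$. By Lemma \ref{lem span} we obtain $\bar Z(U)\otimes\xi(u)^aY_{n-a}$ for all $u$ and $a$. The powers $\xi(u)^a$ span all forms of degree $a$ in $\xi(\ell_1),\dots,\xi(\ell_d)$. The functions $\xi(\ell_i)$ and $\eta(\xi(\ell_i))$ generate $\Pol(U)$, so the claim follows.
\end{proof}

A family of functions $L_k$ is {\em complete} if, for all $d\geq1$ and $n\geq0$, the leading terms of the indices of its members of depth $d$ and degree $n$ form a sufficient set.

\begin{lem}
\label{lem onto}
Fix a complete family. Then $Z(U)\otimes R(U)$ is spanned by symbols of monomials with $p=1$ whose factors belong to the family and whose arguments have linear parts forming a basis of $U$. Modulo decomposable elements, the part of degree at most $n$ is spanned by symbols of single functions $L_k(v)$ of the family of degree at most $n$.
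\end{lem}

\begin{proof}
The decomposable elements are obtained by induction on $\dim U$ and Lemma \ref{lem transversal}(i). So it is enough to prove the second statement, which we do by induction on $n$. By completeness it suffices to treat $j(\ell)\otimes(P\circ\ell)\varphi$, where $\varphi\in S(U)$ and $P$ is the leading term of the index $P_k$ of a member of degree $n$.

Let $\Gamma_\ell$ be the lattice of all $\xi$ with $\xi(\ell)\in\La^d$. For a suitable positive integer $m$, the function $\varphi$ is a finite linear combination of indicator functions of cosets of $m\Gamma_\ell$. Each coset has the form $\{\xi:\xi(\ell)/m+c\in\La^d\}$ with $c\in\La_\Q^d$. Let $\varphi_c$ be its coefficient. Since $j(\ell/m)=j(\ell)$, we have
\[
j(\ell)\otimes(P\circ\ell)\varphi=m^n\sum_c\varphi_c\,J_{P_k}(\ell/m+c)+\text{terms of degree less than }n .
\]
Now apply Lemma \ref{lem symbol L}.
\end{proof}

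\begin{thm}
\label{thm structure}
For $d\geq1$ the symbol induces an isomorphism
\[
\TT_d/\TT_{d-1}\ \simeq\bigoplus_{U\subset V,\ \dim U=d}Z(U)\otimes R(U)\otimes\C[z].
\]
For any complete family, each $f\in\TT_d$ is a sum of monomials of depth at most $d$ whose factors belong to the family.
\end{thm}

\begin{proof}
The map is defined by Lemma \ref{lem image}, and it is injective by the definition of depth. By Lemma \ref{lem onto}, every element of the right side is the symbol of a sum of monomials in the family. Subtracting such a sum from $f$ gives an element of $\TT_{d-1}$. We continue until we reach $\TT_0=\C[z]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reduction}]
By Lemma \ref{lem symbol I}, $I_k\in\TT_d$. If $E$ has complex multiplication, the family $\LL_{e,n}$ is complete by Lemma \ref{lem sufficient}(i). So (i) follows from Theorem \ref{thm structure}.

The residues of the kernels in (ii) span the ring $\C[\la_1,\eta(\la_1),\dots,\eta(\la_e)]$. The difference operator $\res k\mapsto P_k$ maps this ring onto itself. Hence every polynomial of Lemma \ref{lem sufficient}(ii) is the index of a linear combination of these kernels. These combinations form a complete family, and (ii) follows.
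\end{proof}

\subsection{The number of functions}

\begin{proof}[Proof of Theorem \ref{thm count}]
Here $N=d$ and $U=V$. Take one of the two complete families just used. Let $L_k(z)$ have degree at most $n$. By Lemmas \ref{lem symbol L} and \ref{lem onto}, its symbol is that of a combination of negligible monomials and of values of the members of depth $d$ and degree $n$. The difference lies in $\TT_{d-1}$, so it is a sum of negligible monomials by Theorem \ref{thm structure}. This gives $\nu_d(n)\leq\binom{n+d}{d}$ in general, and $\nu_d(n)\leq1$ in the case of complex multiplication.

Conversely, let $L_{k^1},\dots,L_{k^\nu}$ have the property that defines $\nu_d(n)$. Let $P_s$ be the part of degree $n$ of the index of $L_{k^s}$.

Put $w_i=z_i-z_{i+1}$ with $z_{d+1}=0$. Expand the commutator $[\dots[[w_d,w_{d-1}],w_{d-2}],\dots,w_1]$ as a combination of words in the letters $Kw_i$. Let $\epsilon$ be the linear function that sends a frame to its coefficient in this expansion. Lie polynomials are orthogonal to shuffles of nonempty words \cite{R}, so $\epsilon$ is defined on $\bar Z(V)$. In any frame made of the letters $Kw_i$, all letters are active for $u=z_1$. Hence $\epsilon(j(z_1,\dots,z_d))=1$ by Lemma \ref{lem active}.

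Every $\varphi\in S(V)$ has a mean density with respect to a fixed Haar measure on $X(V)\otimes\mathbb R$. The density is linear in $\varphi$, and it is positive for a coset of a lattice. Let $\rho:R(V)\to\Pol_n(V)$ send $p\otimes\varphi$ to the part of degree $n$ of $p$, multiplied by the density of $\varphi$.

The map $(\epsilon\otimes\rho)\,\sigma_d$ kills negligible monomials. It sends $L_{k^s}(\ell+c)$ to a multiple of $\epsilon(j(\ell))\,P_s\circ\ell$. The images of the functions $L_k(z)$ of degree at most $n$ fill $\Pol_n(V)$. Therefore
\begin{equation}
\label{eq necessary}
\Pol_n(V)\ \text{ is spanned by the }\ P_s\circ\ell\ \text{ with }\ \epsilon(j(\ell))\neq0 .
\end{equation}
In particular $\nu\geq1$, which completes the case of complex multiplication.

Now let $K=\Q$. The letters of a frame of $j(\ell)$ are $d$ independent differences of the vectors $\ell_1,\dots,\ell_d,0$. So they are the edges of a tree on $d+1$ labeled vertices. If $\epsilon(j(\ell))\neq0$, then the edges of one such tree can be numbered so that the $i$-th edge equals $t_iw_i$ with $t_i\in\Q^\times$. The numbered tree and the numbers $t_i$ determine $\ell$. By Cayley's formula, the bases $\ell$ in \eqref{eq necessary} lie in at most $d!\,(d+1)^{d-1}$ orbits of the group $(\Q^\times)^d$ that rescales $w_1,\dots,w_d$.

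Write $n=n_1+\dots+n_d$ with all $n_i\geq\lfloor n/d\rfloor$. Project $\Pol_n(V)$ onto its component of degree $n_i$ in $\xi(w_i)\in\La_\Q$ for every $i$. Since $\La_\Q$ has dimension two, this component has dimension $\prod_i(n_i+1)\geq((n+1)/d)^d$. The group acts on it by the scalar $\prod_it_i^{n_i}$. So for fixed $s$, and for $\ell$ in one orbit, the projections of the $P_s\circ\ell$ span at most a line. By \eqref{eq necessary},
\[
\nu\cdot d!\,(d+1)^{d-1}\geq\big((n+1)/d\big)^d .\qedhere
\]
\end{proof}

\subsection{Example}
Let $\tau=\ii$ and $d=n=2$. Let $F$ and $G$ be functions $L_k$ with indices $(\operatorname{Im}\la_1)^2$ and $(\operatorname{Im}\la_1-\operatorname{Re}\la_2)^2=\eta(\la_1-\ii\la_2)^2$, respectively. Put $u=z_1-\ii z_2$. In $\bar Z(V)$ we have $j(a,b)=[a|b]+[b|a-b]+[a-b|a]$, and hence
\[
j(z_1,z_2)=j(u,z_1)+j\big(u,(1-\ii)z_2\big)+j\big(u,\ii(z_1-z_2)\big).
\]
The proof of Lemma \ref{lem onto}, with $m=2$ for the last two terms, gives modulo negligible monomials
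\begin{align*}
G(z_1,z_2)\equiv F(u,z_1)&+4\sum_{c,\,c'}F\Big(\frac u2+c,\ \frac{(1-\ii)z_2}2+c'\Big)\\
&+4\sum_{c,\,c'}F\Big(\frac u2+c,\ \frac{\ii(z_1-z_2)}2+c+c'\Big).
\end{align*}
Here $c\in\{0,\frac12,\frac\ii2,\frac{1+\ii}2\}$ and $c'\in\{0,\frac{1+\ii}2\}$.

\section{Arbitrary iterated integrals}
\label{sec arbitrary}

Let $v_1,\dots,v_d$ be any affine forms, possibly dependent or equal. Choose $e\in K^d$ so that the forms $v_i+\varepsilon e_i$ and their pairwise differences are nonconstant in $(z,\varepsilon)$. By Lemma \ref{lem differential}, a branch of $L_k(v+\varepsilon e)$ is an iterated integral in $(z,\varepsilon)$. The only hyperplane through $(z^\circ,0)$ is $\varepsilon=0$. The branch has unipotent monodromy and logarithmic growth there, so it is a finite sum $\sum_jf_j(z,\varepsilon)(\log\varepsilon)^j$ with holomorphic $f_j$. We call $f_0(z,0)$ a {\em regularized value} of $L_k$ at $v$. On such sums, the passage to $f_0(z,0)$ is a ring homomorphism.

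\begin{thm}
\label{thm arbitrary}
If $E$ has complex multiplication, then every iterated integral $f\in\UU$ is a polynomial in the coordinates and in regularized values of the functions $\LL_{d,n}$ at affine forms. For any $E$ the same holds with the functions of Theorem \ref{thm reduction}{\rm(ii)}.
\end{thm}

\begin{proof}
We first show that $f$ is a polynomial in convergent integrals $I_k(x)$ whose arguments are affine forms. This is the usual fibration argument, cf.\ \cite{BL}. Put $z'=(z_1,\dots,z_{N-1})$ and $t=z_N/m$. Choose the integer $m$ so that every affine form in the definition of $f$ is $\alpha t+x(z')$ with $\alpha\La\subset\La$. For $\alpha\neq0$, the poles of $k(\alpha s)$ lie in finitely many cosets of $\La$. Comparing residues and using Lemma \ref{lem kernels}(i), we write $k(\alpha s)$ as a sum of functions $k_c(s-c)$ with $k_c\in\KK$ and $c\in\La_\Q$. Thus for $f\in\UU_r$ we have
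\[
\partial f/\partial t=\sum_if_i\,k_i(t-x_i(z')),\qquad f_i\in\UU_{r-1}.
\]
Choose $t_0\in\La_\Q$ outside the finitely many cosets $x_i(z^\circ)+\La$ that occur at any stage. The restriction of $f$ to $t=t_0$ is an iterated integral in $z'$. Integrating from $t_0$ and using induction on $r$, we write $f$ as a sum of products $h(z')\,I_k(t_0;x_1,\dots,x_d;t)$, where $h$ is an iterated integral in $z'$. Induction on $N$ gives the claim.

Now consider one convergent integral $I_k(x(z))$. As a function of $d+2$ independent variables, $I_k$ is holomorphic in a ball around $x(z^\circ)$. Apply Theorem \ref{thm reduction} at a point of this ball where no nonconstant affine form vanishes. The resulting identity continues analytically along any path in the ball that avoids the arrangement attached to its terms. Choose $e\in\Q^{d+2}$ parallel to no hyperplane of this arrangement. Substitute $x(z)+\varepsilon e$ and take regularized values. The left side becomes $I_k(x(z))$, and the right side has the required form.
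\end{proof}

\end{document}
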